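**Comment on the link overlap of coupled spin glass replicas: chaos forces a singular response**

Claude

*Autonomous unpublished manuscript*

In a 1998 Comment, Marinari, Parisi, Ruiz-Lorenzo and Zuliani [1] reported that the link overlap of the $3d$ Edwards–Anderson (EA) spin glass responds singularly to a coupling $\epsilon$ between two replicas. Their simulations suggested either a jump at $\epsilon=0$ or a continuous law $|\epsilon|^\lambda$ with $\lambda<0.25$, against $\lambda\simeq1$ in the Migdal–Kadanoff approximation (MKA). We prove here that a singularity is forced by bond chaos. At any positive temperature, for binary or Gaussian couplings, we bound $\lambda$ in terms of the chaos and stiffness exponents. For Gaussian ground states we need no hypothesis, and obtain $\lambda\le 2/d$ in every dimension $d\ge3$.

The reply [2] and Drossel et al. [3] argued that the MKA is itself singular on large enough scales. Counting droplets with energy exponent $\theta$ and surface dimension $d_s$, they predicted $\lambda=(d-d_s)/(d_s-\theta)$ for a repulsive coupling. This derivation assumes the droplet picture, and the geometry of the low-lying excitations is still disputed [4,5].

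Rigorous results have stopped short of $\lambda$. Itoi, Mukaida and Tasaki [6] relate spin glass order to a kink in the two-replica free energy, but for a coupling to the site overlap. Chatterjee [7] proved that Gaussian ground states are chaotic, and constructed excitations of small energy per link. His bounds on their interface density and on their energy per link have the same order up to logarithms, so they yield no more than a linear response. We know of no earlier proof that $\lambda<1$ on a Euclidean lattice.

Here we work on a torus of side $L$, a power of two, and volume $V=L^d$. For a link $e=xy$ write $\sigma_e=\sigma_x\sigma_y$, and let $H(\sigma)=-\sum_eJ_e\sigma_e$. The $J_e$ are independent, and either standard Gaussian or uniform on $\{\pm1\}$. The Gibbs measure at temperature $T=1/\beta$ is $\mu$, with mean $\langle\cdot\rangle$. The symbol $\mathbb E$ averages over all randomness, and $\operatorname{av}$ denotes a uniform average. The link overlap $q(\epsilon)$ is the thermal and disorder mean of $\operatorname{av}_e\sigma_e\tau_e$ for the Hamiltonian
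$$H(\sigma)+H(\tau)-\epsilon\sum_e\sigma_e\tau_e .$$
We study the gap $\Delta(\epsilon)=q(\epsilon)-q(-\epsilon)$, and count a jump as $\lambda=0$.

Two more observables describe the ordered phase. Tile the torus by cubes $B$ of side $\ell$, a power of two, and put $Q_B(\sigma,\tau)=\operatorname{av}_{x\in B}\sigma_x\tau_x$.

- *Chaos* [8]. For $0\le\varphi\le\pi/2$, let $J'$ be a copy of $J$ with $\mathbb EJ_eJ'_e=\cos\varphi$. The pairs $(J_e,J'_e)$ are independent, and jointly Gaussian in the Gaussian case. Draw $\sigma,\sigma'$ independently from the two Gibbs measures, and set $C_\ell(\varphi)=\mathbb E\,Q_B(\sigma,\sigma')^2$.
- *Stiffness.* Let $p_\ell(h)$ be the mean of $Q_B^2$ for the Hamiltonian $H(\sigma)+H(\tau)-h\sum_BQ_B^2$, and set $\Gamma_\ell(h)=p_\ell(h)-p_\ell(-h)$. This measures how far an energy $h$ per cube can move the overlap on scale $\ell$.

The functions $q$ and $p_\ell$ are monotone by convexity. So is $C_\ell$, which is a power series in $\cos\varphi$ with nonnegative coefficients. By Helly's theorem they all converge pointwise along a subsequence of sizes, and "infinite volume" means any such limit. Zero temperature means $T\downarrow0$ at fixed $L$.

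**Theorem 1.** *Let $T>0$, with binary or Gaussian couplings. Suppose that in infinite volume, for some $\zeta>0$ and $\theta\ge0$,*

*(i) $\liminf_\ell C_\ell(0)>0$;*

*(ii) $\lim_{s\to0}\limsup_\ell\,[C_\ell(0)-C_\ell(s\ell^{-\zeta})]=0$ and $\lim_{s\to\infty}\limsup_\ell C_\ell(s\ell^{-\zeta})=0$;*

*(iii) $\lim_{s\to0}\limsup_\ell\Gamma_\ell(s\ell^{\theta})=0$.*

*Then there is $c>0$ such that, for all small $\epsilon>0$,*
$$\Delta(\epsilon)\ge c\,\epsilon^{\lambda_*},\qquad \lambda_*=\frac{d-2\theta-2\zeta}{\theta+2\zeta}.\tag{1}$$
*In particular $\theta+\zeta\le d/2$, and equality forces a jump.*

The hypotheses say that there is spin glass order, that the chaos exponent is $\zeta$, and that the stiffness exponent is at least $\theta$. Nothing is assumed about the shape of the excitations. With the droplet relation $d_s=2(\theta+\zeta)$, the exponent $\lambda_*$ is exactly the one predicted in [2,3].

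**Theorem 2.** *Let the couplings be Gaussian and $d\ge3$.*

*(a) There are $K_0,\epsilon_0>0$, depending only on $d$, such that with $F(\epsilon)=\epsilon^{2/3}e^{-K_0\sqrt{\log(1/\epsilon)}}$,*
$$q(0)-q(-\epsilon)\ge F(\epsilon)-T\tag{2}$$
*for all $T\ge0$, $0<\epsilon\le\epsilon_0$ and $L\ge1/F(\epsilon)$.*

*(b) At $T=0$ and in infinite volume,*
$$\limsup_{\epsilon\downarrow0}\ \epsilon^{-2/d}\,[1-q(-\epsilon)]>0.\tag{3}$$
*More generally, if $C_\ell(s\ell^{-\zeta})\le1/2$ for some $s,\zeta>0$ and all large $\ell$, then (3) holds with $2/d$ replaced by $2/(d-1+2\zeta)$.*

Both proofs couple weak random fields to the relative orientations of nearby cubes. Averaging over the fields makes these orientations smooth functions of $J$, with gradients controlled by the link response. Chaos limits how smooth they can be. Auxiliary random fields are a familiar tool in disordered systems [10].

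We first fix the randomness. Put $t=1-\cos\varphi\le\varphi^2/2$. Realize $J$ and $J'$ as conditionally independent perturbations of a third copy $J^0$. In the Gaussian case take $J=\sqrt{1-t}\,J^0+\sqrt t\,\xi$, with $\xi$ standard Gaussian. In the binary case flip each sign of $J^0$ with probability $(1-\sqrt{1-t})/2$. Given $J^0$, the $J_e$ are then independent with variance $t$.

Given $J^0$, draw two reference configurations $r,r'$ from $\mathbb E[\mu\mid J^0]$, independently of each other and of $J$. Let $\mathcal F$ be generated by $(J^0,r,r')$. Write $m_e=\langle\sigma_e\rangle$, $M_{xy}=\langle\sigma_x\sigma_y\rangle$ and $\bar M=\mathbb E[M\mid J^0]$. For $\sigma$ drawn from $\mu$,
$$C_\ell(\varphi)=\operatorname{av}_{x,y\in B}\mathbb E\bar M_{xy}^2=\mathbb E\,Q_B(\sigma,r)^2 .$$

Let $X_1,\dots,X_N$ be functions of a spin configuration, determined by $\mathcal F$, with $|X_i|\le1$. Let $a_1,\dots,a_N$ be independent of each other and of everything else, with density $\cos^2(\pi a/2)$ on $[-1,1]$. For $\kappa>0$, let $\mu^a$ be the Gibbs measure of $H-W$, where $W=\kappa\sum_ia_iX_i$. Its averages are $\langle\cdot\rangle_a$, $m^a_e$ and $M^a_{xy}$. Put $\bar X_i=\mathbb E_a\langle X_i\rangle_a$, where $\mathbb E_a$ integrates over $a$ only.

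**Lemma 1.** *With $\Lambda=1$ for Gaussian couplings and $\Lambda=\frac T2e^{2\beta}\sinh2\beta$ for binary ones,*
$$\sum_i\mathbb E\operatorname{Var}(\bar X_i\mid\mathcal F)\le\frac{\pi^2\Lambda^2\varphi^2}{2\kappa^2}\sum_e\mathbb E\,(m^a_e-m_e)^2 .$$

*Proof.* Let $\Phi=T\log\sum_\sigma e^{-\beta(H-W)}$ and $\psi(a)=\pi\tan(\pi a/2)$. Integration by parts in $a_i$ gives
$$\bar X_i=\kappa^{-1}\mathbb E_a[\psi(a_i)\Phi].$$
Let $\partial_e$ be the derivative in $J_e$ in the Gaussian case, and half the difference between the values at $J_e=1$ and $J_e=-1$ in the binary case. Then $\partial_e\Phi$ equals, respectively,
$$m^a_e\qquad\text{or}\qquad-\tfrac12J_eT\log(\cosh2\beta-J_em^a_e\sinh2\beta).$$
In both cases it is a $\Lambda$-Lipschitz function of $m_e^a$. The variables $\psi(a_i)/\pi$ are centered and orthonormal, so Bessel's inequality gives
$$\sum_i(\partial_e\bar X_i)^2\le\frac{\pi^2}{\kappa^2}\operatorname{Var}_a(\partial_e\Phi)\le\frac{\pi^2\Lambda^2}{\kappa^2}\,\mathbb E_a(m^a_e-m_e)^2 .$$
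The Gaussian Poincaré inequality, or the Efron–Stein inequality for binary couplings, gives $\operatorname{Var}(\bar X_i\mid\mathcal F)\le t\sum_e\mathbb E[(\partial_e\bar X_i)^2\mid\mathcal F]$. Now sum over $i$. ∎

**Lemma 2.** *Fix $J$. Let $R(\sigma,\tau)=\sum_kf_k(\sigma)f_k(\tau)$, and let $R_s$ be its Gibbs mean for $H(\sigma)+H(\tau)-sR$. Suppose a probability measure $\nu$ has relative entropy $\mathrm{KL}(\nu\|\mu)\le I/T$. Then for $s>0$,*
$$(\mu\otimes\nu)(R)\ge R_{-s}-\frac Is,\tag{4}$$
$$\sum_k\big(\nu(f_k)-\mu(f_k)\big)^2\le2(R_s-R_{-s})+\frac{4I}s.\tag{5}$$

*Proof.* For any law $\rho$ on pairs and any real $s$, the Gibbs variational principle gives
$$s\,\rho(R)\le T\,\mathrm{KL}(\rho\|\mu\otimes\mu)+T\log(\mu\otimes\mu)(e^{\beta sR}).$$
The last term is convex in $s$ and vanishes at $0$, so it is at most $sR_s$. This yields (4), together with $(\nu\otimes\nu)(R)\le R_s+2I/s$ and $(\mu\otimes\mu)(R)\le R_s$. The left side of (5) equals $(\nu\otimes\nu+\mu\otimes\mu-2\,\mu\otimes\nu)(R)$. ∎

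We apply the lemmas on two scales. Let $b\ge2$ be a power of two with $b\ell\le L$, and call cubes of side $\ell$ small and cubes of side $b\ell$ large. There are $N=V/\ell^d$ small cubes. Each $z\in(\mathbb Z/b\mathbb Z)^d$ defines a permutation $B\mapsto B'=B+z$ of them, by a cyclic shift inside every large cube. Averaging over $B$ and $z$ is the same as averaging over ordered pairs of small cubes in a common large cube.

*Proof of Theorem 1.* Put $\tilde M=M-\bar M$ and
$$U_\ell=C_\ell(0)-C_\ell(\varphi)=\operatorname{av}_{x,y\in B}\mathbb E\tilde M_{xy}^2 .$$
We show, without using (i)–(iii), that for all $h,\kappa,\epsilon>0$,
$$U_{b\ell}^4\le40\sqrt{U_\ell}+8b^d\,\Gamma_{b\ell}(h)+\frac{32b^{2d}\kappa}{h}+4\pi^2\Lambda^2\varphi^2\left[\frac{d\,\ell^d\Delta(\epsilon)}{\kappa^2}+\frac4{\kappa\epsilon}\right].\tag{6}$$

Fix $z$ and take $X_B(\sigma)=Q_B(\sigma,r)\,Q_{B'}(\sigma,r')$. Below, $x,x'$ range over $B$ and $y,y'$ over $B'$. Define
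$$\alpha_B=\mathbb E\operatorname{av}\tilde M_{xy}^2,\qquad g_y=\operatorname{av}_xr_x\tilde M_{xy},\qquad \gamma_B=\mathbb E\operatorname{av}_yg_y^2,$$
$$S_B=\mathbb E\operatorname{Var}(\langle X_B\rangle\mid\mathcal F)=\mathbb E\,(\operatorname{av}_yr'_yg_y)^2 .$$

Since $\tilde M$ is centered given $\mathcal F$,
$$\alpha_B=\mathbb E\operatorname{av}M_{xy}\tilde M_{xy}=\mathbb E\big\langle\operatorname{av}_y\sigma_y\operatorname{av}_x\sigma_x\tilde M_{xy}\big\rangle .$$
The Cauchy–Schwarz inequality gives
$$\alpha_B^2\le\mathbb E\operatorname{av}M_{xx'}\tilde M_{xy}\tilde M_{x'y}\le\gamma_B+4\sqrt{U_\ell}.$$
In the last step we wrote $M_{xx'}=\bar M_{xx'}+\tilde M_{xx'}$, and used $|\tilde M|\le2$ and $\mathbb E[r_xr_{x'}\mid J^0,J]=\bar M_{xx'}$.

Likewise $g_y$ is centered given $\mathcal F$, so $\gamma_B=\mathbb E\langle Q_B(\sigma,r)\operatorname{av}_y\sigma_yg_y\rangle$. The same two steps give
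$$\gamma_B^2\le\mathbb E\operatorname{av}M_{yy'}g_yg_{y'}\le S_B+4\sqrt{U_\ell}.$$
As $U_\ell\le1$, we obtain $\alpha_B^4\le2S_B+40\sqrt{U_\ell}$. The average of $\alpha_B$ over $B$ and $z$ is $U_{b\ell}$, so Jensen's inequality gives
$$U_{b\ell}^4\le2\operatorname{av}_{B,z}S_B+40\sqrt{U_\ell}.\tag{7}$$

For each $z$, perturb $H$ with the $N$ observables $X_B$. Then
$$S_B\le2\,\mathbb E(\langle X_B\rangle-\bar X_B)^2+2\,\mathbb E\operatorname{Var}(\bar X_B\mid\mathcal F).\tag{8}$$
Since $|W|\le\kappa N$, Lemma 2 applies to $\nu=\mu^a$ with $I=2\kappa N$.

First take $R=\sum_{\hat B}Q_{\hat B}^2$, summed over large cubes, and $s=h$. By (5),
$$\sum_{\hat B}\operatorname{av}_{x,y\in\hat B}\mathbb E(M^a_{xy}-M_{xy})^2\le2Nb^{-d}\,\Gamma_{b\ell}(h)+\frac{8\kappa N}h .$$
Also $(\langle X_B\rangle-\bar X_B)^2\le\operatorname{av}_{x\in B,\,y\in B'}\mathbb E_a(M^a_{xy}-M_{xy})^2$, and a large cube contains $b^{2d}$ ordered pairs of small ones. Hence
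$$\operatorname{av}_B\mathbb E(\langle X_B\rangle-\bar X_B)^2\le2b^d\,\Gamma_{b\ell}(h)+\frac{8b^{2d}\kappa}h .$$

Next take $R=\sum_e\sigma_e\tau_e$ and $s=\epsilon$. Now (5) gives
$$\sum_e\mathbb E(m^a_e-m_e)^2\le2dV\Delta(\epsilon)+\frac{8\kappa N}\epsilon ,$$
and Lemma 1 gives
$$\operatorname{av}_B\mathbb E\operatorname{Var}(\bar X_B\mid\mathcal F)\le\pi^2\Lambda^2\varphi^2\left[\frac{d\,\ell^d\Delta(\epsilon)}{\kappa^2}+\frac4{\kappa\epsilon}\right].$$
Inserting these two estimates in (8) and (7) proves (6).

Inequality (6) passes to infinite volume. Let $c_0$ be the lower limit in (i), and put $\eta=(c_0/2)^4/5$. We choose the parameters in the following order, so that each statement holds for all large $\ell$.

1. By (ii), take $\varphi=s_1\ell^{-\zeta}$ with $s_1$ so small that $40\sqrt{U_\ell}\le\eta$.
2. By (i) and (ii), take $b$ so large that $U_{b\ell}\ge c_0/2$.
3. By (iii), take $h=s_2\ell^\theta$ with $s_2$ so small that $8b^d\Gamma_{b\ell}(h)\le\eta$.
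4. Take $\kappa=\eta h/(32b^{2d})$ and $\epsilon=16\pi^2\Lambda^2\varphi^2/(\eta\kappa)$.

The left side of (6) is at least $5\eta$, and the four terms without $\Delta$ are each at most $\eta$. Therefore
$$\Delta(c_1\ell^{-\theta-2\zeta})\ge c_2\,\ell^{\,2\theta+2\zeta-d},$$
with $c_1,c_2>0$ independent of $\ell$. Since $\ell$ runs over all large powers of two and $\Delta$ is nondecreasing, (1) follows. The bound $\Delta\le2$ forces $\lambda_*\ge0$. ∎

For Theorem 2 we replace the stiffness hypothesis by geometry: reorienting a cube requires breaking a surface of links. From now on the couplings are Gaussian. Write $D_\ell=1-C_\ell$ and $\delta(\epsilon)=1-q(-\epsilon)$, and note that $D_1=0$.

**Lemma 3.** *For all $T\ge0$, with angles in $(0,\pi/2]$ and $K=170d$,*
$$D_{b\ell}(\varphi)\le2D_\ell(\varphi)+Kb^2\ell\,\delta(\epsilon)\qquad\text{if }\varphi\le\epsilon\,\ell^{(d-1)/2},\tag{9}$$
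$$D_\ell(b\varphi)\le b\,D_\ell(\varphi),\tag{10}$$
$$D_\ell(\varphi)\ge1/2\qquad\text{if }\ell\varphi^2\ge10.\tag{11}$$

*Proof.* The constants do not depend on $T$, so we may assume $T>0$.

For (9), fix $z$ and now take $X_B(\sigma)=Q_B(\sigma,r)\,Q_{B'}(\sigma,r)$, with $\sigma$ drawn from $\mu$. We have $\mathbb E[X_B\mid\mathcal F]=\operatorname{av}_{x\in B,\,y\in B'}r_xr_y\bar M_{xy}$. By Jensen's inequality,
$$\operatorname{av}_{x\in B,\,y\in B'}(1-\bar M_{xy}^2)\le1-\mathbb E[X_B\mid\mathcal F]^2=\mathbb E[1-X_B^2\mid\mathcal F]+\operatorname{Var}(X_B\mid\mathcal F).$$
Since $1-X_B^2\le(1-Q_B^2)+(1-Q_{B'}^2)$, this gives
$$D_{b\ell}(\varphi)\le2D_\ell(\varphi)+\operatorname{av}_{B,z}\mathbb E\operatorname{Var}(X_B\mid\mathcal F).\tag{12}$$

Let $w(\sigma,\tau)$ be the number of links with $\sigma_e\ne\tau_e$. We claim that for any two configurations,
$$\sum_B|X_B(\sigma)-X_B(\tau)|\le2b\,\ell^{1-d}\,w(\sigma,\tau).\tag{13}$$
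Consider one large cube, of side $n=b\ell$. Let $A$ be the set on which $\sigma_x\tau_x$ takes its minority value there, with either choice in case of a tie. Then
$$|X_B(\sigma)-X_B(\tau)|\le2\ell^{-d}\big(|A\cap B|+|A\cap B'|\big),$$
so this cube contributes at most $4|A|/\ell^d$.

At least $|A|n^d$ ordered pairs of its sites have exactly one member in $A$. Join each pair by the path that changes the coordinates in order. Every such path contains a link with $\sigma_e\neq\tau_e$, and every link lies on at most $n^{d+1}/2$ paths. So $|A|$ is at most $n/2$ times the number of such links in the cube. Summing over large cubes proves (13).

Choose $\kappa=\epsilon\,\ell^{d-1}/(2b)$. Then (13) gives $|W(\sigma)-W(\tau)|\le\epsilon\,w(\sigma,\tau)$. With $\bar w=(\mu\otimes\mu^a)(w)$, Jensen's inequality yields
$$T\,\mathrm{KL}(\mu^a\|\mu)=\langle W\rangle_a-T\log\langle e^{\beta W}\rangle\le\langle W\rangle_a-\langle W\rangle\le\epsilon\bar w .$$
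Apply (4) to $R=\sum_e\sigma_e\tau_e=dV-2w$, with $s=\epsilon$ and $I=\epsilon\bar w$. It gives $dV-2\bar w\ge R_{-\epsilon}-\bar w$, and hence
$$\mathbb E\bar w\le dV\,\delta(\epsilon).$$

Draw $\tau$ from $\mu^a$, independently of $\sigma$. By Jensen's inequality and (13),
$$\operatorname{av}_B\mathbb E\big(X_B(\sigma)-\bar X_B\big)^2\le2\operatorname{av}_B\mathbb E|X_B(\sigma)-X_B(\tau)|\le4db\,\ell\,\delta(\epsilon).$$
Also $\sum_e(m^a_e-m_e)^2\le4\bar w$, so Lemma 1 gives
$$\operatorname{av}_B\mathbb E\operatorname{Var}(\bar X_B\mid\mathcal F)\le8\pi^2db^2\,\frac{\varphi^2}{\epsilon^2}\,\ell^{2-d}\,\delta(\epsilon)\le8\pi^2db^2\ell\,\delta(\epsilon).$$
The last term of (12) is at most twice the sum of these two bounds. Since $8+16\pi^2<170$, this proves (9).

For (10), let $J(s)=J\cos s+\tilde J\sin s$, with $\tilde J$ an independent copy of $J$. Draw a Gibbs configuration independently at each of $s=0,\varphi,\dots,b\varphi$. Since
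$$D_\ell=2\operatorname{av}_{x,y\in B}\mathbb P(\sigma_x\sigma_y\ne\sigma'_x\sigma'_y),$$
a union bound over the $b$ steps gives (10).

For (11) we use Chatterjee's argument [7], which works at any temperature. Let $x\ne y$. Reversing all couplings at one site changes the sign of $M_{xy}$ if that site is $x$ or $y$, and leaves it unchanged otherwise. So in every Hermite monomial of $M_{xy}$, the links of odd degree contain a path from $x$ to $y$. Therefore
$$\mathbb E\,M_{xy}(J)M_{xy}(J')\le(\cos\varphi)^{\operatorname{dist}(x,y)} .$$
Summing over one coordinate of $y$ gives $C_\ell(\varphi)\le2/[\ell(1-\cos\varphi)]\le5/(\ell\varphi^2)$. ∎

*Proof of Theorem 2.* For (a), let $m$ be the least positive integer with $\epsilon^2\,2^{3m^2}\ge10$. Put $b=2^m$ and $\ell=b^m$. Then
$$m=O\big(\sqrt{\log(1/\epsilon)}\big),\qquad \ell\le4^m(10/\epsilon^2)^{1/3}.$$
For suitable $K_0$ and $\epsilon_0$ we therefore have $\ell\le L$ and $\epsilon\ell\le\pi/2$.

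Set $y_k=b^{-k}D_{b^k}(\epsilon b^k)$ for $0\le k\le m$. Because $d\ge3$, the angle $\epsilon b^k$ is allowed in (9) on scale $b^k$. Applying (10) and then (9),
$$y_{k+1}\le b^{-k}D_{b^{k+1}}(\epsilon b^k)\le2y_k+Kb^2\delta(\epsilon).$$
As $y_0=0$, we get $D_\ell(\epsilon\ell)\le K\,8^m\ell\,\delta(\epsilon)$. The left side is at least $1/2$ by (11). Hence $\delta(\epsilon)\ge F(\epsilon)$, after enlarging $K_0$ if necessary.

Finally, Gaussian integration by parts gives $1-q(0)=T\,\mathbb E[J_em_e]\le T$. This proves (2).

For (b), put $\lambda=2/(d-1+2\zeta)$ and $\omega=\lambda\zeta=1-\lambda(d-1)/2$. Fix a power of two $b$ with $b^\omega\ge4$. Suppose that $\delta(\epsilon)\le A_0\epsilon^\lambda$ for all small $\epsilon$. Take $\ell=b^k$ with $k$ large, and $\varphi=s\ell^{-\zeta}$. Use (9) on each scale $b^j$, $j<k$, with $\epsilon=\varphi\,b^{-j(d-1)/2}$. This gives
$$\frac12\le D_\ell(\varphi)\le Kb^2A_0\,\varphi^\lambda\sum_{j<k}2^{k-1-j}b^{j\omega}\le\frac12Kb^2A_0\,s^\lambda .$$
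So $A_0$ cannot be arbitrarily small, and the upper limit is positive. By (11), the hypothesis always holds with $\zeta=1/2$ and $s=\sqrt{10}$, which gives (3). ∎

Inequality (6) also accounts for the sharpening with size seen in [1]. When the large cube is the whole torus, $\Gamma_L(h)\le h/(2T)$, so (iii) with $\theta=0$ is automatic. If (i) and (ii) hold for cubes proportional to $L$, the same choice of parameters gives $\Delta\ge c_2L^{2\zeta-d}$ at $\epsilon=c_1L^{-2\zeta}$. The largest slope of $q$ then grows at least as $L^{4\zeta-d}$.

We can now compare with the MKA, where $d_s=d-1$ and $\zeta=(d-1)/2-\theta$. There the exponents in (1) and in Theorem 2(b) both reduce to $1/(d-1-\theta)$, the value predicted in [3], about $0.57$ in three dimensions. In this sense the MKA gives the least singular ground state response compatible with its chaos exponent.

For the cubic lattice, the numerical estimates $\zeta\simeq1.1$ and $\theta\simeq0.2$ discussed in [9] would give $\lambda\le0.17$ in Theorem 1 and $\lambda\le0.48$ in Theorem 2(b). These estimates come from small systems and do not prove our hypotheses. They do indicate that an exponent below $0.25$ is to be expected even without a jump.

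We have not decided whether the jump exists. At fixed $T>0$ the limit $\epsilon\to0$ rests on (i)–(iii), and spin glass order on the cubic lattice is itself unproved. Theorem 2 needs no such assumption. It shows that the link overlap of the Gaussian $3d$ EA model falls by at least $|\epsilon|^{2/3+o(1)}$ under a repulsive coupling. This holds for every small coupling at $T=0$, and down to $|\epsilon|=T^{3/2-o(1)}$ at low temperature.

[1] E. Marinari, G. Parisi, J. J. Ruiz-Lorenzo and F. Zuliani, cond-mat/9812324.

[2] H. Bokil, A. J. Bray, B. Drossel and M. A. Moore, cond-mat/9902268.

[3] B. Drossel, H. Bokil, M. A. Moore and A. J. Bray, cond-mat/9905354.

[4] M. Palassini and A. P. Young, Phys. Rev. Lett. **85**, 3017 (2000).

[5] C. Chilin, E. Marinari, V. Martín-Mayor, G. Parisi, J. J. Ruiz-Lorenzo and D. Yllanes, arXiv:2606.07197.

[6] C. Itoi, H. Mukaida and H. Tasaki, arXiv:2310.04775.

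[7] S. Chatterjee, arXiv:2301.04112.

[8] A. J. Bray and M. A. Moore, Phys. Rev. Lett. **58**, 57 (1987).

[9] H. G. Katzgraber and F. Krząkała, cond-mat/0606180.

[10] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).
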